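# Free probability on the reflection groups $G(m,p,n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biane, Goodman and Nica showed that restricted convolution of multiplicative functions on the Coxeter interval of the hyperoctahedral group is ordinary boxed convolution with coefficients in $\mathbb C[\epsilon]/(\epsilon^2)$. They also observed that their class of functions is not closed under convolution on the whole group. We prove a convolution identity on the whole of every reflection group $G(m,p,n)$. The resulting theory is higher-order free probability of order exactly $\min(m,2p)$, with infinitesimal terms up to order $p$ when $p<m$. In particular, type D gives second-order freeness. We also characterize freeness of every order by relations between moments, and give a random matrix model in every type.

## 1. Introduction

### Previous results

Biane [Bi] identified the boxed convolution of free probability with a restricted convolution on symmetric groups. Biane, Goodman and Nica [BGN] found the type B analogue. Their central identity (Proposition 5.2 and Theorem 5.3) is
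$$\boxed{\star}^{(B)}=\boxed{\star}^{(A)}_{\ \mathbb C[\epsilon]/(\epsilon^2)} .$$
From it they derived type B cumulants and characterized the vanishing of mixed cumulants by moments. The identity describes convolution only below a Coxeter element. Their Remark 5.2 shows that the description fails at $-1\in B_2$.

On the probabilistic side, the theory became infinitesimal freeness [BS, FN]. Février [F] extended the identity to $\mathbb C[\epsilon]/(\epsilon^{k+1})$ using special non-crossing partitions. Matrix models appear in [Sh, CDG].

On the group side, Krattenthaler and Müller [KM] counted factorizations of Coxeter elements in types B and D. Wang [W] studied the graded class algebras of wreath products. Nica and Oancea [NO] described the intervals below two negative cycles by annular partitions. Goulden, Nica and Oancea [GNO] enumerated these in type B and reduced several negative cycles to pairs. The zeta polynomial for two negative cycles in type D is in [QC].

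Separately, Mingo and Speicher [MS] introduced second-order freeness. Collins, Mingo, Śniady and Speicher [CMSS] defined freeness of every order by the vanishing of mixed cumulants. In orders one and two this is equivalent to a relation for alternating centred moments. They write in §2.3: "For higher orders, however, we are not able to find an explicit relation of that type." Borot et al. [BCGLS] solved the related problem about generating functions and introduced infinitesimal terms in all orders.

### What is new

To my knowledge the following results are new.

* **Theorem A** extends the identity of [BGN] from one interval of $B_n$ to all elements of all groups $G(m,p,n)$. It determines exactly which orders occur, and shows that our class of multiplicative functions is generated by those of the kind used in [BGN].
* **Theorem B** characterizes freeness of every order by moments. It expresses an alternating centred moment of order $k$ explicitly through moments of lower order. This answers the question of [CMSS] by a recursion on the order.
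* **Theorem C** extends the cumulants and the freeness theorem of [BGN] to these groups.
* **Theorem D** realizes this freeness by random matrices.

As an application we compute the zeta polynomial of every lower interval in $D_n$ and $G(m,1,n)$. Our probability spaces are tracial, as in [CMSS]; those of [BGN] need not be.

## 2. Definitions and statements

### 2.1 Groups

Consider a finite monoid with a subadditive length that vanishes only at the identity. A factorization $z=xy$ is *reduced* if $|z|=|x|+|y|$. The *restricted convolution*
$$(u*v)(z)=\sum_{z=xy\text{ reduced}}u(x)v(y)$$
is associative. We identify a monoid element with its indicator function.

Fix $p\mid m$, and put $Q=\mathbb Z/m$ and $H=pQ$. For a finite set $S$, let $W(S)$ be the group of pairs $w=(x,\pi)\in Q^S\times\mathrm{Sym}(S)$ with $\sum_i x_i\in H$. The product is
$$(x,\pi)(y,\sigma)=(x+\pi y,\pi\sigma),\qquad (\pi y)_i=y_{\pi^{-1}(i)}.$$
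Thus $W_n:=W([n])=G(m,p,n)$. Its reflections are the pairs $(x,(i\,j))$ with $x$ supported on $\{i,j\}$ and $x_i+x_j=0$, and the pairs $(x,\mathrm{id})$ with exactly one nonzero entry. We use the reflection length $\ell$.

Write $c(\pi)$ for the number of cycles, and $x(B)=\sum_{i\in B}x_i$ for the *weight* of $B$. A *cycle partition* of $w$ is a partition of $S$ into unions of cycles, each block having weight in $H$. Its *value* counts 2 for each block of weight zero and 1 for each other block. Let $\mathrm{Max}(w)$ be the set of cycle partitions of largest value, and let $v(w)$ be that value. Shi's formula [Shi, Theorem 4.4], reproved in Section 4, is
$$\ell(w)=\#S+c(\pi)-v(w).\tag{1}$$

### 2.2 Systems

We recall the convolution of [CMSS]. A *partitioned permutation* is a pair $(\mathcal V,\pi)$, where $\mathcal V$ partitions $S$ into unions of cycles of $\pi$. These pairs form a monoid $PS(S)$, with
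$$(\mathcal V,\pi)(\mathcal W,\sigma)=(\mathcal V\vee\mathcal W,\pi\sigma),\qquad |(\mathcal V,\pi)|=\#S+c(\pi)-2\#\mathcal V .$$

Let $R$ be a commutative unital complex algebra. A *system* on $S$ assigns an element $F(\pi)\in R$ to every permutation $\pi$ of every nonempty subset of $S$. We extend it multiplicatively:
$$F(\mathcal V,\pi)=\prod_{B\in\mathcal V}F(\pi|_B).$$
For $\gamma\in\mathrm{Sym}(B)$, define $(F*G)(\gamma)$ as the restricted convolution on $PS(B)$, evaluated at $(\{B\},\gamma)$.

A system is *central* if $F(\pi)$ depends only on the cycle type. It is *elementary* if $F(\pi)=0$ whenever $c(\pi)\ge2$. On single cycles, convolution of central systems is $\boxed{\star}^{(A)}_R$ [Bi].

Our coefficient algebra is
$$\mathcal C=\bigoplus_{h\in H}\mathbb C\epsilon_h,\qquad \epsilon_0=1,\qquad \epsilon_h\epsilon_{h'}=0\quad(h,h'\ne0).$$
For a $\mathcal C$-valued system $F=\sum_hF^h\epsilon_h$ on $[n]$, define $u_F:W_n\to\mathbb C$ by
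$$u_F(w)=\sum_{\mathcal V\in\mathrm{Max}(w)}m^{c(\pi)-\#\mathcal V}\prod_{B\in\mathcal V}F^{x(B)}(\pi|_B).\tag{2}$$
For $B\subseteq[n]$, the same formula defines a function $u_F^B$ on $W(B)$. Put
$$d_0=\min(m,2p),\qquad d_h=p\quad(h\ne0).$$
Call the coefficient $F^h(\pi)$ *visible* if $c(\pi)\le d_h$.

**Theorem A.** *Let $F,G$ be $\mathcal C$-valued systems on $[n]$.*

1. *On the whole of $G(m,p,n)$,*
$$u_F*u_G=u_{F*G}.$$
2. *The functions $u_F^B$, $B\subseteq[n]$, determine and are determined by the visible coefficients of $F$.*
3. *The functions $u_F$ with $u_F(e)\neq0$ form a group, generated by those with $F$ elementary. If $d_0\le2$, the same holds when all systems are required to be central. This case includes $B_n$, $D_n$ and $G(m,1,n)$.*

If all cycle weights of $w$ lie in $H$, the partition into cycles belongs to $\mathrm{Max}(w)$, since splitting a block into its cycles cannot lower the value. Hence, for elementary $F$, formula (2) gives $\prod_cF^{x(c)}(c)$ on such elements and zero elsewhere. In type B, central elementary systems give exactly the functions $u_\alpha$ of [BGN].

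Below a Coxeter element of $B_n$ there is at most one negative cycle, so only one-cycle coefficients occur. There, part 1 is the identity of [BGN]. On the rest of $B_n$, two negative cycles may also be paired, with weight $2F^0(\pi|_B)$. This is the term that repairs the failure in their Remark 5.2.

### 2.3 Moments and freeness

An $R$-valued *distribution* on a unital complex algebra $\mathcal A$ is a family of symmetric multilinear maps $\varphi_k:\mathcal A^k\to R$, tracial in each argument, with $\varphi_1(1)=1$ and $\varphi_k(1,\dots)=0$ for $k\ge2$. We extend these maps to $R\otimes\mathcal A$ and often omit $k$.

For $a=(a_i)_{i\in S}$ and a cycle $c=(i_1\dots i_r)$, put $a_c=a_{i_1}\cdots a_{i_r}$. Define systems
$$\varphi[a](\pi)=\varphi(a_{c_1},\dots,a_{c_k}),\qquad \zeta=\varphi[1,\dots,1],\qquad \kappa[a]=\varphi[a]*\zeta^{-1},$$
where $c_1,\dots,c_k$ are the cycles of $\pi$. The values $\kappa[a](\pi)$ are the cumulants of [CMSS].

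Fix unital subalgebras $\mathcal A_1,\dots,\mathcal A_s$. A *letter of colour $j$* is an element of $R\otimes\mathcal A_j$, labelled by $j$. It is *centred* if $\varphi_1$ vanishes on it. A *word* is a sequence of letters, evaluated as their product. A word is *alternating* if adjacent colours differ, and *cyclically alternating* if the first and last colours also differ.

A cumulant is *mixed* if its letters do not all have the same colour. The subalgebras are *free of order $d$* if all mixed cumulants with at most $d$ cycles vanish.

For a word $b=a_1\cdots a_r$ and a colour $j$, put
$$\nabla_jb=\sum_{q:\ a_q\text{ has colour }j}\bigl(a_{q+1}\cdots a_ra_1\cdots a_q-a_q\cdots a_ra_1\cdots a_{q-1}\bigr).$$
We write $b_P$ for the list $(b_t)_{t\in P}$.

**Theorem B.** *The subalgebras are free of order $d$ if and only if the following hold for $1\le k\le d$.*

**(I)** *$\varphi_k(a_1,\dots,a_k)=0$ for letters that do not all have the same colour.*

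**(M)** *Let $b_1=a_1\cdots a_r$ be cyclically alternating, with centred letters. Let $j$ be the colour of $a_1$, and let $\theta_q$ be 1 if $a_q$ has colour $j$ and 0 otherwise. Then, for all nonempty words $b_2,\dots,b_k$,*
$$\begin{aligned}\varphi_k(b_1,\dots,b_k)={}&\sum_{t=2}^k\varphi\bigl(b_1\nabla_jb_t,\ b_{\{2,\dots,k\}\setminus\{t\}}\bigr)\\&+\sum_{q=1}^{r-1}(\theta_q-\theta_{q+1})\sum_{\substack{P\sqcup P'=\{2,\dots,k\}\\P,P'\neq\emptyset}}\varphi(a_1\cdots a_q,b_P)\,\varphi(a_{q+1}\cdots a_r,b_{P'}).\end{aligned}$$

The right side involves only orders below $k$. For $k=1$ it is zero, which is Voiculescu's condition.

Now take $R=\mathcal C$. For $a\in\mathcal A^n$, define the *moment function* and *cumulant function* on $W_n$ by
$$M[a]=u_{\varphi[a]},\qquad K[a]=M[a]*Z^{-1}.$$
Here $Z=u_\zeta$ is the indicator of the elements whose cycles all have weight zero.

Call the subalgebras *free of type $(m,p)$* if, for every tuple of letters from the $\mathcal A_j$, with colour classes $I_1,\dots,I_s$,
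$$K[a]=K[a|_{I_1}]*\cdots*K[a|_{I_s}].\tag{3}$$
Each factor is extended by zero from $W(I_j)$ to $W_n$.

**Theorem C.** *The following are equivalent.*

1. *The subalgebras are free of type $(m,p)$.*
2. *All visible coefficients of mixed cumulants vanish.*
3. *(I) and (M) hold for $\varphi^0$ in orders $k\le\min(m,2p)$, and for $\varphi$ in orders $k\le p$.*

With the cumulant characterizations in [CMSS, FN], this gives the following dictionary.

| Groups | Freeness |
|---|---|
| $S_n$ | ordinary |
| $B_n$ | second-order together with infinitesimal |
| $D_n$ | second-order |
| $G(m,m,n)$ | order $m$ |

### 2.4 Matrices

Let $\omega=e^{2\pi i/m}$, $V=\bigoplus_{r\in Q}\mathbb C^N$ and $\nu=mN$. Let $g$ act by $\omega^r$ on the $r$th summand. Let $\mathcal U_N$ be the group generated by $U(N)^m$ and the shift of the summands by $m/p$.

A *model* of $\mathcal A$ is a sequence of random unital homomorphisms $\Pi_N$ from $\mathcal A$ to the matrices commuting with $g$, with entries having all moments. Put
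$$M_N[a](w)=\nu^{\ell(w)-n}\,\mathbb E\prod_{c\text{ cycle of }\pi}\mathrm{Tr}\bigl(g^{-x(c)}\Pi_N(a_c)\bigr).\tag{4}$$
The model *converges* to a $\mathcal C$-valued distribution if $M_N[a]\to M[a]$ for all tuples $a$.

**Theorem D.** *Take independent convergent models of $\mathcal A_1,\dots,\mathcal A_s$, each invariant in law under conjugation by $\mathcal U_N$. Then the induced model of their unital free product converges. In the limit, the $\mathcal A_j$ are free of type $(m,p)$.*

## 3. Preliminaries on partitioned permutations

The facts in this section are essentially in [CMSS]. Let $t_{ij}$ be the transposition $(i\,j)$ together with its partition into cycles.

Multiplying $X=(\mathcal V,\pi)$ by $t_{ij}$, on either side, raises its length by one in two cases:

* a *join*, when $i,j$ lie in different blocks;
* a *cut*, when $i,j$ lie in the same cycle.

Otherwise it lowers the length by one.

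Every $X$ is a product of $|X|$ elements $t_{ij}$. Indeed, take a shortest factorization of $\pi$, then use $c(\pi)-\#\mathcal V$ squares $t_{ij}^2$ to connect the cycles within each block. It follows that the length is subadditive.

Neither a join nor a cut lowers $c(\pi)-\#\mathcal V$. This proves:

**Lemma 1.** *If $(\{S\},\gamma)=XY$ is reduced, every block of $X$ has at most $c(\gamma)$ cycles.*

We have $t_{ij}X=X't_{ij}$, where $X'$ is $X$ relabelled by $(i\,j)$. Hence a central system commutes with every function on $PS(S)$.

A reduced factorization of $(\mathcal U,\gamma)$ is the same as a reduced factorization on each block of $\mathcal U$. So the multiplicative extension of $F*G$ is the convolution of the extensions.

The unit system $\mathbf 1$ equals 1 on one-point permutations and 0 elsewhere. If the one-point values of $F$ are invertible, the equation $F*G=\mathbf 1$ can be solved by induction on length. Such systems therefore form a group.

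## 4. Proof of Theorem A(1)

We prove a more general statement. In this section, $Q$ is any abelian group of order $m$, $H$ is any subgroup, and $T\subseteq H\setminus\{0\}$ generates $H$. Let $|h|$ be the least number of elements of $T$ with sum $h$.

Define $W_n$ as before, but allow only entries from $T$ in the diagonal generators, and let $\ell$ be the resulting word length. In $\mathcal C$, set $\epsilon_h\epsilon_{h'}=\epsilon_{h+h'}$ if $|h+h'|=|h|+|h'|$, and $\epsilon_h\epsilon_{h'}=0$ otherwise. A block of weight $h$ now has value $2-|h|$. Theorem A(1) is the case of cyclic $Q$ and $T=H\setminus\{0\}$.

**Step 1: charges.** Consider triples $X=(\mathcal V,\pi,h)$ with $\bar X=(\mathcal V,\pi)\in PS([n])$ and $h:\mathcal V\to H$. Multiply them as in $PS([n])$, adding the charges $h(B)$ of both factors within each resulting block. Put
$$|X|=|\bar X|+\sum_{B\in\mathcal V}|h(B)|.$$
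Both summands are subadditive. A product is therefore reduced exactly when both are additive.

Put $\tilde F(X)=\prod_BF^{h(B)}(\pi|_B)$. Then
$$\widetilde{F*G}=\tilde F*\tilde G.\tag{5}$$
Both sides factor over blocks, so it suffices to check (5) at $(\{B\},\gamma,h)$. The right side sums over reduced factorizations of $(\{B\},\gamma)$, and over charges $h_i$ on their blocks with $\sum h_i=h$ and $\sum|h_i|=|h|$. By the multiplication rule in $\mathcal C$, this is the coefficient of $\epsilon_h$ in $(F*G)(\gamma)$.

**Step 2: averaging.** Let $e_X$ be the uniform probability measure on
$$C_X=\{(x,\pi):x(B)=h(B)\text{ for all }B\in\mathcal V\}\subseteq W_n.$$
This set has $m^{n-\#\mathcal V}$ elements. Without charges, such averages are familiar from the algebra of braids and ties [AJ]. We claim that, in the ordinary group algebra,
$$e_Xe_Y=e_{XY}.\tag{6}$$

Let $L_{\mathcal V}\le Q^n$ consist of the vectors with sum zero on each block of $\mathcal V$. It is generated by vectors with two opposite entries in one block and zeros elsewhere. Hence $L_{\mathcal V}+L_{\mathcal W}=L_{\mathcal V\vee\mathcal W}$.

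Let $Y$ have partition $\mathcal W$. Take independent uniform elements $(x,\pi)\in C_X$ and $(y,\sigma)\in C_Y$. Then $x+\pi y$ is uniform on a coset of $L_{\mathcal V\vee\pi\mathcal W}$. Since $i$ and $\pi(i)$ always lie in one block of $\mathcal V$, we have $\mathcal V\vee\pi\mathcal W=\mathcal V\vee\mathcal W$. The block sums of $x+\pi y$ are the charges of $XY$. This proves (6), and also $C_XC_Y=C_{XY}$.

**Step 3: lengths.** The union of the sets $C_X$ with $|X|=1$ is the generating set of $W_n$. Every $X$ is a product of $|X|$ elements of length one. Thus $w\in C_X$ implies $\ell(w)\le|X|$. Conversely, a product of $l$ generators lies in some $C_X$ with $|X|\le l$. Therefore
$$\ell(w)=\min\{|X|:w\in C_X\}.$$
This is (1), and the minimizers correspond to the elements of $\mathrm{Max}(w)$.

**Step 4: top-degree parts.** Let $e_X^{\rm top}$ be the part of $e_X$ supported in length $|X|$. Take the part of (6) in length $|X|+|Y|$. By Step 3, $e_X^{\rm top}*e_Y^{\rm top}$ equals $e_{XY}^{\rm top}$ if $XY$ is reduced, and zero otherwise.

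The length $|\bar X|$ is additive in reduced products. Hence
$$\Theta(X):=m^{|\bar X|}e_X^{\rm top}=m^{c(\pi)-\#\mathcal V}\sum_{w\in C_X,\ \ell(w)=|X|}w$$
extends linearly to a homomorphism of restricted convolution algebras. By (2), $\Theta(\tilde F)=u_F$. Applying $\Theta$ to (5) completes the proof. ∎

For $Q=H=\mathbb Z/(k+1)$ and $T=\{1\}$, we get $\mathcal C=\mathbb C[\epsilon]/(\epsilon^{k+1})$. Thus the convolution over Février's coefficient algebra is also a restricted convolution on a group, evaluated at the elements with one cycle.

## 5. Proof of Theorem A(2) and A(3)

We return to the setting of Section 2.

### Visible coefficients

Suppose a block of some $\mathcal V\in\mathrm{Max}(w)$ has $k$ cycles and weight $h$. Apply the pigeonhole principle to partial sums. Any $p$ elements of $Q$ contain a nonempty subfamily with sum in $H$, and any $m$ elements contain one with sum zero. Consequently:

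* If $h\ne0$ and $k>p$, the block splits in two, with total value at least 2.
* If $h=0$ and $k>2p$, it splits in three, with total value at least 3.
* If $h=0$ and $k>m$, it splits into two blocks of weight zero, with total value 4.

Each case contradicts maximality. So only visible coefficients occur in (2).

Conversely, let $\pi\in\mathrm{Sym}(B)$ have $k\le d_h$ cycles. Choose $w=(x,\pi)$ with cycle weights
$$(1,\dots,1,h-k+1).\tag{7}$$
In any cycle partition of $w$, a block that avoids the last cycle consists of $t$ cycles, where $p\mid t$ and $0<t<k\le m$. If $h\ne0$, no such block exists. If $h=0$, there is at most one, since $k-1<2p$. If there is one, the two blocks have nonzero weights $\pm t$, so the total value is 2.

In all cases $\{B\}\in\mathrm{Max}(w)$. Hence
$$u_F^B(w)=m^{k-1}F^h(\pi)+(\text{a polynomial in visible coefficients with fewer cycles}).\tag{8}$$
Induction on $k$ proves part 2. ∎

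### Generation

We have $u_F(e)=\prod_iF^0(\mathrm{id}_{\{i\}})$, which is nonzero exactly when $F$ is invertible. So these functions form a group, by part 1. After multiplying by a system supported on one-point permutations, we may assume that every $F^0(\mathrm{id}_{\{i\}})$ equals 1.

Give the coefficient $F^h(\gamma)$ the degree $|(\{B\},\gamma,h)|$. For $r\ge1$, let $\Gamma_r$ consist of the systems that agree with $\mathbf 1$ in degrees below $r$. Equation (5) gives:

$(*)$ If $F\in\Gamma_1$ and $G\in\Gamma_r$, then $F*G$ agrees with $F$ below degree $r$, and with $F+G$ in degree $r$.

Thus $\Gamma_r$ is a group on which the degree-$r$ part is additive. Moreover, if $E,E'\in\Gamma_1$ agree below degree $r$, then $E^{-1}*E'\in\Gamma_r$, and its degree-$r$ part is that of $E'-E$.

Let $\Gamma'$ be the group generated by the invertible elementary systems. It suffices to show that the visible degree-$r$ part of an element of $\Gamma'\cap\Gamma_r$ can be prescribed arbitrarily. We can then use $(*)$ to remove the visible coefficients of $F$, one positive degree at a time. One-cycle coefficients can be prescribed directly.

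Let $\gamma\in\mathrm{Sym}(B)$ have $k\ge2$ cycles. Let $\rho$ be a $k$-cycle on a set containing one point from each cycle of $\gamma$. Then $\sigma=\gamma\rho^{-1}$ is a single cycle on $B$. The corresponding factorization of $(\{B\},\gamma)$ is reduced, because
$$(\#B-1)+(k-1)=\#B+k-2.$$
Write $\chi_\pi$ for the system equal to 1 at $\pi$ and 0 elsewhere. For $\lambda\in\mathbb C$ and $h\in H$,
$$(\mathbf 1+\lambda\epsilon_h\chi_\sigma)*(\mathbf 1+\chi_\rho)=E+\lambda\epsilon_h\chi_\gamma,\qquad E=\mathbf 1+\lambda\epsilon_h\chi_\sigma+\chi_\rho.$$
The two factors and $E$ are elementary. Multiplying on the left by $E^{-1}$ gives an element of $\Gamma'$ with leading part $\lambda\epsilon_h\chi_\gamma$, as required.

**The central case.** Suppose $d_0\le2$. The visible degree-$r$ coefficients with several cycles have $h=0$ and cycle type $(k,r-k)$, where $1\le k\le r/2$ and $r\le n$.

Fix $1\le i\le r/2$. Let $F_\lambda$ and $G_\mu$ differ from $\mathbf 1$ only on single cycles of lengths $i+1$ and $r-i+1$, where they equal $\lambda$ and $\mu$ respectively. Put $E=F_\lambda+G_\mu-\mathbf 1$.

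Every coefficient of $F_\lambda*G_\mu-E$ is divisible by $\lambda\mu$. A monomial $\lambda^a\mu^b$ occurs only in degree $ai+b(r-i)$. Hence $E^{-1}*F_\lambda*G_\mu\in\Gamma_r$.

Its coefficient at a permutation $\gamma$ of type $(k,r-k)$ is $\lambda\mu$ times the number of factorizations $\gamma=\sigma\rho$ into cycles of these two lengths whose supports meet in two points $y,z$. Write
$$\sigma=(y\,P\,z\,P'),\qquad \rho=(y\,U\,z\,U'),$$
with possibly empty strings $P,P',U,U'$. Then $\sigma\rho=(y\,U\,P')(z\,U'\,P)$.

Such a factorization is specified by a point $y$ in the first cycle, a point $z$ in the second, and the length of $P'$. That length ranges from $0$ to $\min(k,i)-1$. The count is therefore $k(r-k)\min(k,i)$.

The matrix $(\min(k,i))_{1\le k,i\le r/2}$ has determinant 1. So all the required coefficients can be prescribed. ∎

## 6. Proof of Theorem B

We use Voiculescu's liberation derivation, which characterizes first-order freeness [V]. The expressions $L_j$ below have the form of the Schwinger–Dyson equations for unitary matrix models [GN]. We relate them to cumulants by a commutator identity.

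For a word $b=a_1\cdots a_r$, let $\theta_q$ indicate colour $j$, and put
$$\delta_jb=\sum_q\theta_q\bigl(a_1\cdots a_q\otimes a_{q+1}\cdots a_r-a_1\cdots a_{q-1}\otimes a_q\cdots a_r\bigr).$$
For words $b_1,\dots,b_k$, define
$$L_j=\sum_{P\sqcup P'=\{2,\dots,k\}}\bigl(\varphi(\cdot,b_P)\otimes\varphi(\cdot,b_{P'})\bigr)(\delta_jb_1)+\sum_{t=2}^k\varphi\bigl(b_1\nabla_jb_t,b_{\{2,\dots,k\}\setminus\{t\}}\bigr).$$
Here $P$ and $P'$ may be empty. We need two properties.

**(a)** $L_j$ is multilinear in the letters. It is unchanged when a letter $1$ is deleted from $b_1$, or when two adjacent letters of $b_1$ of the same colour are multiplied. If $b_1$ is empty, it vanishes by traciality.

**(b)** Suppose $\varphi_1$ vanishes on nonempty alternating words with centred letters. Then, for $b_1$ and $j$ as in (M), equation (M) says exactly that $L_j=0$. Indeed,
$$\delta_jb_1=-1\otimes b_1+\sum_{q=1}^{r-1}(\theta_q-\theta_{q+1})\,a_1\cdots a_q\otimes a_{q+1}\cdots a_r.$$
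The first term contributes $-\varphi_k(b_1,\dots,b_k)$. The others contribute nothing when $P$ or $P'$ is empty.

### The commutator identity

Index all letters of $b_1,\dots,b_k$ by a set $S$, and let $I$ be the set of positions of colour $j$. Put $S^+=S\cup\{0\}$, and extend $a$ to $a^+$ by $a_0=1$. Let $\gamma\in\mathrm{Sym}(S^+)$ have the $k$ cycles that spell $a_0b_1,b_2,\dots,b_k$.

Embed $PS(S)$ in $PS(S^+)$ by adding the block $\{0\}$, and extend functions by zero. Let $\zeta^+$ be the system $\zeta$ on $S^+$. Consider the partial Jucys–Murphy element $J_I=\sum_{i\in I}t_{0i}$.

First,
$$L_j=\bigl(\varphi[a^+]*J_I-J_I*\varphi[a^+]\bigr)(\{S^+\},\gamma).\tag{9}$$
To see this, consider reduced factorizations $(\{S^+\},\gamma)=Xt_{0i}$. The permutation of $X$ is $\gamma(0\,i)$.

* If $i$ lies in $b_1$, this permutation splits $b_1$ just after $a_i$. The multiplication must be a join. So $X$ has two blocks, one containing each piece, and the other cycles are distributed arbitrarily.
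* If $i$ lies in $b_t$ with $t\ge2$, the permutation concatenates $b_1$ with the rotation of $b_t$ ending in $a_i$. The multiplication is a cut, and $X$ has one block.

These give the positive terms of $\delta_j$ and $\nabla_j$. In the factorizations $t_{0i}X$, the split occurs just before $a_i$, or the rotation starts with $a_i$. These give the negative terms, proving (9).

Next let $X=(\mathcal V,\sigma)\in PS(S)$. The product $Xt_{0i}=t_{0,\sigma(i)}X$ is reduced, and it inserts $0$ after $i$ in its cycle. The map $(X,i)\mapsto Xt_{0i}$ is a bijection onto the partitioned permutations that move $0$. The unit axioms for $\varphi$ therefore give
$$\varphi[a^+]=\varphi[a]*(1+J_S),\qquad \zeta^+=\zeta*(1+J_S).$$
Hence $\varphi[a^+]=\kappa[a]*\zeta^+$. Since $\zeta^+$ is central, (9) becomes
$$L_j=\sum\bigl(1_I(i)-1_I(\sigma(i))\bigr)\,\kappa[a](X)\,\zeta^+(Y).\tag{10}$$
The sum runs over $X=(\mathcal V,\sigma)\in PS(S)$, $i\in S$ and $Y\in PS(S^+)$ such that $(\{S^+\},\gamma)=(Xt_{0i})Y$ is reduced.

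When the first factor in (10) is nonzero, the block of $X$ containing $i$ is mixed. By Lemma 1, it has at most $k$ cycles. We obtain:

**(c)** If all mixed cumulants with at most $n$ letters and at most $d$ cycles vanish, then $L_j=0$ whenever $k\le d$ and there are at most $n$ letters in total.

### Freeness implies (I) and (M)

In the expansion of $\varphi[a]=\kappa[a]*\zeta$ at $(\{S\},\mathrm{id})$, a nonzero term has the form $\kappa[a](\mathcal V,\sigma)\zeta(\mathcal W,\sigma^{-1})$, where $\mathcal W$ is the partition into cycles of $\sigma$. Thus $\mathcal V=\mathcal V\vee\mathcal W=\{S\}$. If the colours are not all equal, the cumulant is mixed, and it has at most $k$ cycles. This proves (I).

The hypothesis of (b) holds by the usual argument. The moment $\varphi_1$ is a sum of cumulants over non-crossing partitions, and each such partition has an interval block. For an alternating centred word, that block is mixed or is a centred singleton. Now (b) and (c) give (M).

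### (I) and (M) imply freeness

By (M) with $k=1$, $\varphi_1$ vanishes on cyclically alternating centred words. It then vanishes on all alternating centred words, by induction on length. Indeed, if the end letters $a_1,a_r$ have the same colour and $r\ge3$, rotate the word and write $a_ra_1$ as a centred letter plus a scalar. So (b) applies.

Let $\kappa[a](\pi)$ be mixed, with $\pi\in\mathrm{Sym}(S)$ and $c(\pi)\le d$. We show that it vanishes by lexicographic induction on $(\#S,c(\pi))$. Note that if $|X|<|(\{S\},\pi)|$, each block of $X$ has fewer letters than $S$, or the same letters and fewer cycles than $\pi$.

*Case 1: some cycle of $\pi$ is mixed.* Spell that cycle as a word $b_1$ whose first letter has colour $j$ and whose last letter does not. Spell the other cycles as $b_2,\dots,b_k$.

We claim that $L_j=0$. By induction and (c), all such expressions with fewer letters vanish. If $b_1$ is not alternating, (a) reduces the number of letters. Otherwise $b_1$ is cyclically alternating. By (a), centring its letters changes $L_j$ only by expressions with fewer letters. After centring, (M) and (b) give zero.

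In (10), the term with $Y=1$ is $-\kappa[a](\pi)$. Every other term has $|X|<|(\{S\},\pi)|$, and vanishes by Lemma 1 and induction. Thus $\kappa[a](\pi)=0$.

*Case 2: each cycle of $\pi$ has one colour.* By (I),
$$0=\varphi[a](\pi)=\kappa[a](\pi)+\sum\kappa[a](\mathcal V,\sigma)\,\zeta(\mathcal W,\sigma^{-1}\pi).$$
The sum is over the reduced factorizations of $(\{S\},\pi)$ with nontrivial second factor.

In a nonzero term, each block of $\mathcal V$ has one colour, by Lemma 1 and induction. So $\sigma$ and $\sigma^{-1}\pi$ preserve colours. The blocks of $\mathcal W$ are the cycles of $\sigma^{-1}\pi$, so they too have one colour each. This contradicts $\mathcal V\vee\mathcal W=\{S\}$. Hence the sum is zero and $\kappa[a](\pi)=0$. ∎

## 7. Proofs of Theorems C and D

### Theorem C

A cycle of weight zero forms a block by itself in every maximum cycle partition, since splitting it off raises the value by 2. In particular, the inclusion $W(I)\subseteq W_n$ preserves length.

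Extend a system on $I$ to $[n]$ by using the values of $\mathbf 1$ on permutations whose domain is not contained in $I$. By the preceding observation, the associated function (2) is then extended by zero from $W(I)$.

Let $\kappa^\circ[a]$ be $\kappa[a]$ with all mixed values replaced by zero. It is the convolution of the extended systems $\kappa[a|_{I_j}]$. By Theorem A(1),
$$K[a]=u_{\kappa[a]},\qquad K[a|_{I_1}]*\cdots*K[a|_{I_s}]=u_{\kappa^\circ[a]}.\tag{11}$$
Theorem A(2), applied with all subtuples of $a$, shows that statements 1 and 2 are equivalent.

The projection $\mathcal C\to\mathbb C\epsilon_0$ is a ring homomorphism, and $p\le d_0$. So statement 2 says that the subalgebras are free of order $d_0$ for $\varphi^0$ and of order $p$ for $\varphi$. By Theorem B, this is statement 3. ∎

### Theorem D

We adapt the matrix cumulants of Capitaine and Casalis [CC]. Let $P_\pi$ move the $i$th factor of $V^{\otimes n}$ to position $\pi(i)$. Then
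$$\varrho(x,\pi)=(g^{x_1}\otimes\cdots\otimes g^{x_n})P_\pi$$
is a representation of $G(m,1,n)$. With $T[a]=\mathbb E\bigotimes_i\Pi_N(a_i)$, we have
$$M_N[a](w)=\nu^{\ell(w)-n}\,\mathrm{Tr}\bigl(T[a]\varrho(w)^{-1}\bigr),\qquad \mathrm{Tr}\,\varrho(w)^{-1}=\nu^{n-\ell(w)}Z(w).\tag{12}$$

**One invariant model.** Here $T[a]$ commutes with the diagonal action of $\mathcal U_N$. Decompose $V^{\otimes n}$ into its $m^n$ summands. By Schur–Weyl duality for each factor of $U(N)^m$, the intertwiners between summands are combinations of permutations. The projections onto summands are combinations of the $\varrho(x,\mathrm{id})$. So $T[a]$ lies in the span of $\varrho(G(m,1,n))$.

Conjugation by the shift multiplies $\varrho(x,\pi)$ by $\omega^{-(m/p)\sum x_i}$. Averaging over its powers removes the terms outside $W_n$. We can therefore choose a function $K_N[a]$ with
$$T[a]=\sum_{w\in W_n}\nu^{-\ell(w)}K_N[a](w)\varrho(w).\tag{13}$$
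By (12), $M_N[a]=K_N[a]*_\nu Z$, where
$$(u*_\nu u')(w)=\sum_{w=w_1w_2}\nu^{\ell(w)-\ell(w_1)-\ell(w_2)}u(w_1)u'(w_2).$$
As $N\to\infty$, the operator $u\mapsto u*_\nu Z$ tends to the invertible operator $u\mapsto u*Z$. Hence $K_N[a]\to K[a]$.

**Independent models.** Let $a$ be a tuple of letters from the $\mathcal A_j$. By independence, $T[a]$ is the tensor product of the $T[a|_{I_j}]$. So (13) holds with
$$K_N[a]=K_N[a|_{I_1}]*_\nu\cdots*_\nu K_N[a|_{I_s}].$$
The system $\kappa^\circ[a]$ depends only on the given marginal distributions. Using the second identity in (11), we get
$$M_N[a]\longrightarrow K[a|_{I_1}]*\cdots*K[a|_{I_s}]*Z=u_{F[a]},\qquad F[a]=\kappa^\circ[a]*\zeta.\tag{14}$$

**The limit comes from a distribution.** By (1) and (4), $M_N[a](w)$ depends only on the pairs $(a_c,x(c))$, and is multilinear in the $a_c$. Words span the free product, so these limits exist for arbitrary arguments.

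For $k\le d_h$, define $\varphi_k^h(b_1,\dots,b_k)$ recursively by solving (8). On its left side use $\lim M_N[b](w)$, where $w$ is diagonal with weights (7). Set the invisible components to zero. These maps are multilinear.

Comparing (8) with (14) and inducting on $k$ gives
$$F[a]^h(\pi)=\varphi_k^h(a_{c_1},\dots,a_{c_k})$$
for every visible coefficient. This holds for every ordering of the cycles and every choice of their starting points. Hence the $\varphi_k^h$ are symmetric and tracial.

Since $\mathrm{Tr}\,g^{-h}=0$ for $h\neq0$, we have $\varphi_1(1)=1$. Suppose $2\le k\le d_h$ and $b_1=1$. Then the left side of (8) contains the factor $\mathrm{Tr}\,g^{-1}=0$. Each lower term also vanishes. Indeed, the block containing the first index is either a singleton of nonzero weight or is covered by induction on $k$. Thus $\varphi_k^h(1,\dots)=0$.

So $\varphi$ is a distribution, and by multilinearity the model converges to it. Finally, (14) is equivalent to (3). ∎

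### Examples of convergent models

Suppose the $m$ diagonal blocks of $\Pi_N$ are independent and unitarily invariant, and the law of block $r$ depends only on $r$ modulo $m/p$. Suppose also that the joint classical cumulants of $k$ traces in block $r$ have expansions
$$N^{2-k}\psi_k+N^{1-k}\psi_{k,r}+o(N^{1-k}).$$
For instance, take independent Haar conjugates of deterministic matrices whose traces of powers have such an expansion.

Put $\varphi_k^0=\psi_k$, and $\varphi_k^h=\sum_r\omega^{-rh}\psi_{k,r}$ for $h\in H\setminus\{0\}$. Consider the joint cumulant of $k$ of the traces in (4), with total weight $h$. Summing over the blocks, it equals

* $0$ if $h\notin H$;
* $m^{k-1}\nu^{2-k}(\varphi_k^0+o(1))$ if $h=0$;
* $m^{k-1}\nu^{1-k}(\varphi_k^h+o(1))$ otherwise.

In the classical moment–cumulant expansion of (4), only the partitions in $\mathrm{Max}(w)$ survive in the limit. The result is (2), so the model converges to $\varphi$.

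## 8. Zeta polynomials

Let $\mathcal Z_w(z)$ count the reduced factorizations of $w$ into $z$ factors. This is the zeta polynomial of the interval $[e,w]$.

**Corollary.** *Let $w$ lie in $G(m,1,n)$, or in $D_n$ with $m=2$. Let its cycles of weight zero have lengths $l_1,l_2,\dots$, and let its other cycles have lengths $k_1,\dots,k_s$. For integers $z\ge2$,*
$$\mathcal Z_w(z)=\prod_i\frac{\binom{zl_i}{l_i}}{(z-1)l_i+1}\ \prod_{i=1}^s\binom{zk_i}{k_i}\ \sum_{\mathcal M}\beta_{s-2\#\mathcal M}\prod_{\{i,j\}\in\mathcal M}\frac{m(z-1)k_ik_j}{z(k_i+k_j)}.$$
*Here $\mathcal M$ runs over the partial matchings of $[s]$ that pair cycles of opposite weights. For $G(m,1,n)$, $\beta_q=1$. For $D_n$,*
$$\beta_q=2^{-z}\sum_{i=0}^z\binom zi\Bigl(1-\frac{2i}z\Bigr)^q.$$

*Proof.* The formula of Bousquet-Mélou and Schaeffer [BMS] for minimal transitive factorizations gives the following values of $\zeta^{*z}$, on cycle types $(k)$ and $(k,l)$ respectively:
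$$\frac{1}{(z-1)k+1}\binom{zk}k,\qquad \frac{z-1}z\,\frac{kl}{k+l}\binom{zk}k\binom{zl}l.$$

Work in $G(m,1,n)$. Let $F_\eta$ be the elementary system equal to $1+\eta\sum_{h\ne0}\epsilon_h$ on every cycle. The $\epsilon_0$-part of $F_{\eta_1}*\cdots*F_{\eta_z}$ is $\zeta^{*z}$.

For $h\ne0$, the $\epsilon_h$-coefficient at a $k$-cycle is a linear form in the $\eta_i$. It is symmetric, because central systems commute. A reduced factorization of a $k$-cycle into $z$ factors has $(z-1)k+1$ cycles in total. So this coefficient is $\binom{zk}k\,z^{-1}\sum_i\eta_i$.

For $p=1$, the blocks of a maximum cycle partition are single cycles or pairs with opposite nonzero weights, and all such partitions are maximum. The constant function 1 is $u_{F_1}$. Theorem A(1) now gives the first case.

By (1), length in $D_n$ is the restriction of length in $B_n$. The indicator of $D_n$ is $\frac12(u_{F_1}+u_{F_{-1}})$. Averaging over $\eta_i=\pm1$ gives the second case. ∎

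For $w=-1$ and $z=2$, the formula gives 76 in $B_4$ and 44 in $D_4$. As expected, these are the numbers of elements with square $e$.
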